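\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem}
\setenumerate{label=(\alph*),noitemsep}
\setitemize{noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
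\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\title{On the Gross--Zagier conjecture for modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G18, 11G40}
\keywords{modular abelian varieties, Gross--Zagier conjecture, torsion, Tamagawa numbers, Manin constant, descent}

\begin{document}

\begin{abstract}
Let $A/\QQ$ be an abelian variety attached to a newform of weight 2 on $\Gamma_0(N)$, with multiplication by the ring of integers of the coefficient field, and let $\fM$ and $\fC$ be its Manin and Tamagawa ideals. Let $K$ be an imaginary quadratic field with $2u_K$ roots of unity in which all prime factors of $N$ split, and suppose that the Heegner point in $A(K)$ has infinite order. We prove that the square of the order ideal of $A(K)_\tors$ divides $(u_K\fC\fM)^2$ times the order ideal of $\Sh(A/K)$. The dimension and the level are arbitrary, and no prime is excluded. For elliptic curves and torsion over $\QQ$, this is a conjecture of Gross and Zagier proved by Byeon, Kim and Yhee.
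\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} deduced from the Birch and Swinnerton-Dyer conjecture that the torsion of an elliptic curve must be accounted for by its Tamagawa numbers, its Manin constant and its Tate--Shafarevich group over an imaginary quadratic field. This paper proves the corresponding statement for modular abelian varieties of every dimension. We fix the following data.
\begin{itemize}
\item $f=\sum a_jq^j$ is a newform of weight 2 on $\Gamma_0(N)$, and $\OO$ is the ring of integers of its (totally real) coefficient field. For a finite $\OO$-module $X\simeq\bigoplus\OO/\mathfrak a_i$, the \emph{order ideal} is $[X]=\prod\mathfrak a_i$.
\item $A/\QQ$ is an abelian variety in the isogeny class attached to $f$, with $\End_\QQ(A)=\OO$. Every such class contains one. Its N\'eron model is $\cA$, with identity component $\cA^0$ and component groups $\Phi_\ell$.
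\item $\fC=\prod_{\ell\mid N}[\Phi_\ell(\FF_\ell)]$ is the \emph{Tamagawa ideal}.
\item $\pi\colon X_0(N)\to A$ is any non-constant morphism over $\QQ$ with $\pi(\infty)=0$. Its formal logarithm at $\infty$ is $\bigl(\sum a_jq^j/j\bigr)\partial$, where $\partial\in\Lie\cA$ by the N\'eron mapping property. The \emph{Manin ideal} $\fM\subset\OO$ is defined by $\OO\partial=\fM\cdot\Lie\cA$.
\item $K$ is an imaginary quadratic field in which all prime factors of $N$ split, $2u_K=\#\OO_K^\times$, and $P_K\in A(K)$ is the Heegner point defined by $\pi$.
\end{itemize}
If $P_K$ has infinite order, then $A(K)$ has rank one over $\OO$ and $\Sh(A/K)$ is finite \cite{KL}. In this situation the Gross--Zagier formula and the $\OO$-equivariant Birch and Swinnerton-Dyer conjecture predict the following, which for $\OO=\ZZ$ is Conjecture V.2.2 of \cite{GZ}.

\begin{conjecture}[Strong Gross--Zagier conjecture]\label{conj}
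If $P_K$ has infinite order, then
\[
[A(K)/\OO P_K]^2=(u_K\,\fC\,\fM)^2\,[\Sh(A/K)].
\]
\end{conjecture}

The left side is divisible by $[A(K)_\tors]^2$, so the right side should be too. For elliptic curves and torsion over $\QQ$, this consequence is Conjecture V.2.3 of \cite{GZ}. Building on work of Lorenzini \cite{Lo}, Byeon, Kim and Yhee established it by going through Mazur's list of torsion groups.

\begin{theorem}[\cite{BKY}]
Let $A=E$ be an elliptic curve with Tamagawa product $C$ and Manin constant $M$. If $P_K$ has infinite order, then $\#E(\QQ)_\tors$ divides $u_K\cdot C\cdot M\cdot(\#\Sh(E/K))^{1/2}$.
\end{theorem}

A recent preprint \cite{OAI} gives the full Birch and Swinnerton-Dyer formula for elliptic curves over $\QQ$ of analytic rank at most one, and hence Conjecture \ref{conj} in dimension one. We do not use it. Much less is known in higher dimension. The formula is available at primes not dividing $2N$ under hypotheses on the residual representation \cite{BSTW}, and it has been verified for many individual surfaces \cite{KS}. The primes dividing the torsion are Eisenstein, and the Iwasawa theory of \cite{CGLS,KY} at such primes concerns odd $p$ with $p^2\nmid N$. Our result holds at all primes.

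\begin{maintheorem}
Suppose that $A(K)$ has rank one over $\OO$ and that $\Sh(A/K)$ is finite, as is the case when $P_K$ has infinite order. Then
\[
[A(K)_\tors]^2\quad\text{divides}\quad(u_K\,\fC\,\fM)^2\,[\Sh(A/K)].
\]
In particular $(\#A(K)_\tors)^2$ divides $u_K^{2\dim A}\,C^2M^2\,\#\Sh(A/K)$, where $C$ and $M$ are the norms of $\fC$ and $\fM$.
\end{maintheorem}

\begin{remark}
We do not prove Conjecture \ref{conj}. For a member $B$ of the isogeny class with non-maximal endomorphism ring, the theorem gives the $p$-part of the numerical divisibility for $p\nmid[\OO:\End_\QQ B]$. We make no claim at the primes dividing this index.
\end{remark}

No classification of torsion is available in higher dimension, and the proof uses none. It treats one prime $\lambda\mid p$ of $\OO$ at a time and has two parts. The difficulty lies in the module $G$ of rational torsion points that the local factors do not detect. In Part 1 (\S\ref{s:pre1}--\S\ref{s:sha}) we descend along $A\to A/G$ and show that it suffices for a certain quotient of a ray class group of $\QQ$ to have at least twice the length of $G$. In Part 2 (\S\ref{s:pre2}--\S\ref{s:add}) we prove that it does, by pulling back the dual isogeny to $X_0(N)$ and comparing it with an eta quotient. When $p^2\mid N$ we also study the subgroup of $\cA^0$ generated by the ordinary locus.

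The use of isogeny invariance and of Cassels' formula follows \cite{BKY}. Eta quotients were applied to the torsion of optimal elliptic curves by Dummigan \cite{Du} and by Byeon and Yhee \cite{BY}. In \S\ref{s:pre2} we combine the Eichler--Shimura relation with the unbounded denominators theorem \cite{CDT}. This combination is used in \cite{NNWZZ} to prove the generalised Ogg conjecture, and \cite{CLN} applies the same theorem to the Manin constant. The count of poles in Lemma \ref{l:M} goes back to Serre \cite{Se}.

\part{Descent}

\section{Preliminaries for Part 1}\label{s:pre1}

We keep the hypotheses of the Main Theorem throughout. Fix a prime $\lambda\mid p$ of $\OO$, with valuation $v$, residue field $\kk$ and uniformiser $\varpi\in\OO$. Write $\lg X$ for the length of the $\lambda$-part of an $\OO$-module $X$. Groups of local points are tacitly replaced by their $\lambda$-parts. Put $Z=A(K)[\lambda^\infty]$ and
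\[
t=\lg Z,\qquad s=\lg\Sh(A/K),\qquad c_\ell=\lg\Phi_\ell(\FF_\ell),\qquad c=\sum c_\ell,\qquad m=v(\fM).
\]
We have to show that
\[
S(A,\pi):=s+2\bigl(c+m+v(u_K)-t\bigr)\ \ge\ 0.
\]

\subsection{Reduction and torsion}

We use the following standard facts. The module $T_\lambda A$ is free of rank two over $\OO_\lambda$. Rosati involutions are trivial on $\OO$, so the kernel of a polarisation over $\QQ$ has the form $A[\mathfrak a]$. Hence $A$ has a polarisation $\theta\colon A\to A^\vee$ over $\QQ$ of degree prime to $p$. The fibre $\cA^0_{\FF_\ell}$ is an abelian variety, a torus or a unipotent group according as $\ord_\ell N$ is $0$, $1$ or larger. In the first case $\cA(\FF_\ell)$ is killed by $1+\ell-a_\ell$. In the second case $a_\ell=\pm1$, Frobenius acts on $\Phi_\ell$ as $a_\ell$, and $\cA^0(\FF_\ell)\simeq\OO/(\ell-a_\ell)$. In the third case $a_\ell=0$.

\begin{lemma}\label{l:growth}
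We have $t\le\lg A(\QQ)_\tors+v(u_K)$. In particular $Z\subset A(\QQ)$ unless $(p,\disc K)$ is $(2,-4)$ or $(3,-3)$.
\end{lemma}

\begin{proof}
Let $\iota$ be complex conjugation, so that $Z/Z^{\iota}\simeq(\iota-1)Z$. Let $\fl\mid\ell$ be a ramified prime of $K$. It is a prime of good reduction, and $\iota$ is trivial on $\OO_K/(\sqrt{\disc K})$. Hence $(\iota-1)Z$ lies in the group of points of the formal group of $\cA$ with coordinates in $\sqrt{\disc K}\,\OO_{K,\fl}$. This group has no $p$-torsion if $\ell\ne p$ or if $\ord_p\sqrt{\disc K}>1/(p-1)$. Only the two stated cases remain. There $\ord_p\sqrt{\disc K}=1/(p-1)$, so the torsion embeds in the first graded piece, which is $\OO/p=\OO/u_K$.
\end{proof}

\subsection{Behaviour under isogeny}

Let $\psi\colon A\to A'$ be an isogeny over $\QQ$ whose kernel $B$ is a $\lambda$-primary $\OO$-module, and put $\pi'=\psi\pi$. Invariants of $(A',\pi')$ carry a prime. For a field $L$, let $i_L(\psi)=\lg\Coker-\lg\Ker$ of the map on $L$-points. Comparing degrees, we have
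\begin{equation}\label{e:pol}
\psi^\vee\theta'\psi=\theta a\qquad\text{for some }a\in\OO\otimes\QQ\text{ with }v(a)=\lg B.
\end{equation}

\begin{proposition}\label{p:isog}
\begin{enumerate}
\item $i_{\QQ_\ell}(\psi)=c'_\ell-c_\ell$ for $\ell\ne p$, and $i_{\QQ_p}(\psi)=c'_p-c_p+m'-m$. Also $m'\ge m$.
\item $i_K(\psi)+i_K(\psi^\vee)=\lg B$.
\item $s+2(c+m)=s'+2(c'+m')-2i_K(\psi)$.
\item $S(A',\pi')\ge S(A,\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cokernel of $\psi$ on $\Lie\cA$ has length $m'-m$, so (a) is the local index formula \cite[Lemma 3.8]{Sc}. Part (b) follows from \eqref{e:pol}, because $A(K)$ has rank one.

Since the bad primes split, the same local formula shows that the indices at the finite places of $K$ add up to $2(c'+m'-c-m)$. The complex place contributes $-\lg B$. The Greenberg--Wiles formula \cite[8.7.9]{NSW} therefore reads
\[
\lg\Sel^\psi-\lg\Sel^{\psi^\vee}=\lg B(K)-\lg B^D(K)+2(c'+m'-c-m)-\lg B,
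\]
where $B^D=\Ker\psi^\vee$. By Cassels--Tate duality, $\lg\Sh(A/K)[\psi]-\lg\Sh(A'^\vee/K)[\psi^\vee]=s-s'$. Thus
\[
s-s'+i_K(\psi)-i_K(\psi^\vee)=2(c'+m'-c-m)-\lg B,
\]
and (b) gives (c). Finally $S(A',\pi')-S(A,\pi)=2(i_K(\psi)-t'+t)$, which is twice the length of the cokernel of $\psi$ on Mordell--Weil groups modulo torsion.
\end{proof}

Call $\pi$ \emph{optimal} if $\pi_*H_1(X_0(N),\ZZ)$ generates $T_\lambda A$ over $\OO_\lambda$. Every $\pi$ is the composite of an optimal parametrisation and an isogeny as above. By (d), we may assume that $\pi$ is optimal whenever this is convenient.

\subsection{The Kummer map}

Let $G\subset\cA^0(\ZZ)$ be a submodule isomorphic to $R=\OO/\lambda^e$, with $e\ge1$, and let $n$ be the characteristic of $R$. Let $\phi\colon A\to A'=A/G$. The kernel of $\phi^\vee$ is isomorphic to $R(1)$. For any field $L\supset\QQ$ we obtain an $\OO$-linear map
\[
\kappa\colon A(L)\xrightarrow{\ \theta\ }A^\vee(L)\longrightarrow H^1(L,R(1))=L^\times\otimes R,
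\]
which is functorial in $L$ and carries traces to norms.

\begin{lemma}\label{l:kummer}
\begin{enumerate}
\item If $z$ is a point of $A$ with $\phi(z)\in A'(L)$, then $\kappa(\varpi^ez)=1$.
\item The map $\kappa$ comes from a torsor over $\cA$ under the diagonalisable $\ZZ$-group $R(1)$. Hence $\kappa(\cA(T))\subset T^\times\otimes R$ for every factorial domain $T\supset\ZZ$. If $G[\lambda]$ reduces to zero modulo $p$, then the induced $\kk(1)$-torsor is trivial on $\cA_{\FF_p}$.
\item If $\ell\,\|\,N$, then $\kappa$ is trivial on $\cA^0(T)$ for every complete noetherian local domain $T\supset\ZZ$ of residue characteristic $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{e:pol}.

(b) The Poincar\'e biextension extends to the product of $\cA^0$ with the N\'eron model $\cA^\vee$ of $A^\vee$ \cite[VIII.7.1]{SGA}. Its pullback along the homomorphism from the constant group $G$ to $\cA^0$ is an extension of $\cA^\vee$ by the Cartier dual of $G$, with generic fibre $\phi^\vee$. Passing from $R(1)$ to $\kk(1)$ amounts to restricting to $G[\lambda]$, and the pullback along a zero homomorphism is trivial.

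(c) The $\ell$-adic completions of the identity components are formal tori, whose cocharacter modules have rank one over $\OO$. As $G$ lies in the torus of $A$, the cokernel of $\phi$ on cocharacters has length $e$. By \eqref{e:pol}, $\phi^\vee$ is then an isomorphism of formal tori.
\end{proof}

\section{$[\Sh(A/K)]$}\label{s:sha}

If $\ell^2\mid N$ for some $\ell\ne p$, then $Z$ embeds in $\Phi_\ell(\FF_\ell)$, so $t\le c$ and we are done. From now on we assume that
\[
N=p^kN_0,\qquad N_0\text{ square-free and prime to }p.
\]
For $\ell\,\|\,N$ put $\Lambda_\ell=\cA^0(\ZZ_\ell)$. If $p^2\mid N$, let $\Lambda_p\subset\cA^0(\ZZ_p)$ be a submodule of colength $m$, which will be chosen in \S\ref{s:add}. Then $\Lambda=\prod_{\ell\mid N}\Lambda_\ell$ has colength at most $c+m$ in $\cP=\prod_{\ell\mid N}A(\QQ_\ell)$. Define
\[
G=A(\QQ)[\lambda^\infty]\cap\Lambda .
\]
If $G=0$, then $S(A,\pi)\ge0$ by Lemma \ref{l:growth}. If some prime divides $N$ exactly once, then $G$ is cyclic, because it lies in a torus of rank one over $\OO$.

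Suppose that $G\simeq R=\OO/\lambda^e$ with $e\ge1$. Reduction modulo $\ell$ shows that, in $R$,
\begin{equation}\label{e:eis}
a_\ell=1+\ell\quad(\ell\nmid Np),\qquad a_\ell=\ell\quad(\ell\mid N_0).
\end{equation}
Put
\[
\cU=\prod_{\ell\mid N}\ZZ_\ell^\times\otimes R,\qquad \cQ=\cU\big/\kappa(\Lambda)\cdot(\{\pm1\}\otimes R),
\]
where $\{\pm1\}$ is mapped diagonally.

\begin{theorem}\label{t:descent}
Suppose that $N$ has at least two prime factors. If $p\nmid N$, suppose also that $G$ injects into $\cA(\FF_p)$. Then $S(A,\pi)\ge2(\lg\cQ-2e)$.
\end{theorem}

\begin{proof}
Choosing one prime of $K$ above each $\ell\mid N$ gives maps $Z\to\cP$ and $\OO_K^\times\otimes R\to\cU$. We first show that the choice can be made so that $Z\cap\Lambda=G$.

This is clear if $Z\subset A(\QQ)$. Otherwise $p$ ramifies in $K$, so $p\nmid N$. For each prime $\fl\mid N$ of $K$, the module $G_\fl=Z\cap\cA^0(\OO_{K,\fl})$ is cyclic and contains $G$. The intersection of all the $G_\fl$ is stable under $\iota$ and has the same socle as $G$. So it injects into $\cA(\FF_p)$, is fixed by $\iota$, and equals $G$. Submodules of a cyclic module are totally ordered, so $G_\fl\cap G_{\fl'}=G$ for some $\fl,\fl'$. If these lie over the same rational prime, take $\fl''$ over another one. Then one of $G_\fl\cap G_{\fl''}$ and $G_{\fl'}\cap G_{\fl''}$ equals $G$. This proves the claim.

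The module $\Omega=\OO_K^\times\otimes R\subset K^\times\otimes R$ is cyclic and has the same length as $(\Ker\phi^\vee)(K)$. By Lemma \ref{l:kummer}(b) we have $\kappa(\cP)\subset\cU$. We also have $\kappa(Z)\subset\Omega$, since either $Z\subset A(\QQ)$ or $\OO_K$ is factorial.

Let $\Omega_0\subset\Omega$ be the preimage of $\kappa(\cP)$. Then $\Omega_0\subset\Sel^{\phi^\vee}$. Indeed, the local conditions hold at the chosen primes by definition, and at their conjugates because $\iota$ inverts $\Omega$. At a prime not dividing $N$ the closure of $G$ is constant, so the local condition consists of all units.

Let $x$ generate the image of $\Omega_0$ in $\Sh(A'^\vee/K)$. Roots of unity in $K$ have norm $1$, so $\mathrm{cores}_{K/\QQ}\,x=0$. To a symmetric homomorphism $\vartheta\colon A'^\vee\to A'$ over $\QQ$, Poonen and Stoll attach a class $c_\vartheta\in\Sh(A'/\QQ)$, compatible with base change, such that the Cassels--Tate pairing satisfies $\langle y,\vartheta y\rangle=\langle y,c_\vartheta\rangle$ for all $y$ \cite[Corollary 2 and Theorem 5]{PS}. Hence
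\[
\langle x,\vartheta x\rangle_K=\langle x,\mathrm{res}\,c_\vartheta\rangle_K=\langle\mathrm{cores}\,x,c_\vartheta\rangle_\QQ=0 .
\]
Apply this to the $\OO$-multiples of a polarisation of degree prime to $p$. It follows that $\OO x$ is isotropic for a perfect pairing on the $\lambda$-part of $\Sh(A'^\vee/K)$. Therefore
\[
s'/2\ \ge\ \lg\OO x\ \ge\ \lg\Omega_0-\lg\bigl(A^\vee(K)/\phi^\vee A'^\vee(K)\bigr)=-\lg(\Omega/\Omega_0)-i_K(\phi^\vee).
\]
By Proposition \ref{p:isog}(b) and (c),
\begin{equation}\label{e:one}
s/2+c+m\ \ge\ c'+m'-e-\lg(\Omega/\Omega_0).
\end{equation}

Local duality gives $\sum_{\ell\mid N}i_{\QQ_\ell}(\phi)=\lg(\cU/\kappa(\cP))$. So Proposition \ref{p:isog}(a) yields
\begin{align*}
c'+m'-\lg(\Omega/\Omega_0)&\ge c+m+\lg\bigl(\cU/\kappa(\cP)\Omega\bigr)\\
&\ge c+m+\lg\bigl(\cU/\kappa(\Lambda)\Omega\bigr)-\lg\bigl(\cP/(\Lambda+Z)\bigr)\\
&\ge \lg\cQ-v(u_K)+t-e .
\end{align*}
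The second step uses $\kappa(Z)\subset\Omega$. The third uses $Z\cap\Lambda=G$ and the fact that $\OO_K^\times/\{\pm1\}$ is cyclic of order $u_K$. Together with \eqref{e:one}, this proves the theorem.
\end{proof}

\begin{lemma}\label{l:count}
Suppose that $N_0>1$ and that $2n\mid\varphi(N_0/\ell)$ for every prime $\ell\mid N_0$, where $\varphi$ is Euler's function. If $4\mid n$, suppose also that some prime factor of $N_0$ is $1$ modulo $n$. Then $\lg\cQ\ge2e$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:kummer}(c), $\cQ$ surjects onto $\cQ_0=((\ZZ/N_0)^\times/\{\pm1\})\otimes R$. The number $\omega$ of prime factors of $N_0$ is at least two, and each of them is $\pm1$ modulo $n$ by \eqref{e:eis}. Let $r$ of them be $1$ modulo $n$. If $p$ is odd, the hypothesis forces $r\ge2$, and $\cQ_0\simeq R^r$.

Let $p=2$ and $e_0=\min(e,v(2))$. Then $\lg\cQ_0\ge re+(\omega-r-1)e_0$, which suffices when $r\ge2$ and $\omega\ge3$. If $r=\omega=2$, both primes are $1$ modulo $2n$, so $\cQ_0\simeq R^2$. In the remaining case $4\mid n$, $e_0=v(2)$ and $r=1$. For the prime $\ell\equiv1\pmod n$ we then have $\ord_2\varphi(N_0/\ell)=\omega-1$. Hence $n\mid2^{\omega-2}$ and $e\le(\omega-2)e_0$, which again suffices.
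\end{proof}

\part{The modular parametrisation}

\section{Preliminaries for Part 2}\label{s:pre2}

In this section $G\simeq R$ is non-zero and cyclic. Let $\LL$ be the fraction field of $\ZZ[[q]]$. It contains the fields $\QQ(X_0(N'))$, and congruences in $\LL$ refer to the Gauss valuations. Let $V_d$ be the substitution $q\mapsto q^d$, and put $V=V_p$.

\subsection{The $q$-expansion of the Kummer class}

Applying $\kappa$ to the generic point of $X_0(N)$ gives
\[
g=\kappa(\pi)\in\QQ(X_0(N))^\times\otimes R .
\]
For an additive map $\rho\colon R\to\ZZ/n'$, with $n'$ a power of $p$, let $g_\rho\in\QQ(X_0(N))^\times$ represent $(1\otimes\rho)(g)$. Call $\gamma\in\QQ(X_0(N'))^\times$ \emph{$n'$-admissible} if
\begin{itemize}
\item its divisor is divisible by $n'$;
\item the leading coefficient of $\gamma(-1/\tau)$ lies in $\pm\QQ^{\times n'}$;
\item for each prime $\ell\mid N_0$ there is $\gamma_1\in\QQ(X_0(N'))^\times$ with $\gamma\gamma_1^{n'}\equiv1\pmod\ell$.
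\end{itemize}
The function $g_\rho$ is $n'$-admissible. The first condition holds because $\phi^\vee$ is \'etale over $\QQ$. The second holds because $\kappa(\pi(0))\in\{\pm1\}\otimes R$. The third is Lemma \ref{l:kummer}(c) for the completed local ring of the component through $\infty$ of $X_0(N)_{\FF_\ell}$. Admissibility is preserved by products, by quotients and by the operators $V_d$.

Suppose that $N_0>1$. Let $\nu$ be the prime-to-$p$ part of $24$, and put
\[
h=\prod_{d\mid N_0}\eta(d\tau)^{\nu\mu(d)N_0/d}=\prod_{j\ge1}(1-q^j)^{\nu N_0\varepsilon(j)},\qquad\varepsilon(j)=\prod_{\ell\mid(j,N_0)}(1-\ell^{-1}).
\]
By the usual criterion for eta quotients \cite[Theorem 1.64]{On}, $h$ is modular on $\Gamma_0(N_0)$ of weight $w=\nu\varphi(N_0)/2$. Its character is trivial, except that it is quadratic when $p=2$ and $N_0$ is prime. Moreover $h\equiv1$ modulo every prime factor of $N_0$. Put $h_0=h/Vh$. This is the part of the second product with $p\nmid j$.

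\begin{proposition}\label{p:qexp}
If $N_0>1$, there are $b_i\in R$ such that $g=\prod_{i\ge0}V^ih_0\otimes b_i$ in $(1+q\ZZ[[q]])\otimes R$. If $p\nmid N$, then all the $b_i$ are equal, so that $g=h\otimes b_0$.
\end{proposition}

\begin{proof}
The point $\pi(q)\in\cA(\ZZ[[q]])$ vanishes at $q=0$. By Lemma \ref{l:kummer}(b), $g=\prod_j(1-q^j)\otimes x_j$ for unique $x_j\in R$. Comparing formal logarithms gives
\[
a_\ell\,\pi(q)=\sum_{\zeta^\ell=1}\pi(\zeta q^{1/\ell})+\pi(q^\ell),
\]
where the last term is omitted if $\ell\mid N$. Apply $\kappa$. The norm of $1-q^{j/\ell}$ is $1-q^j$ if $\ell\nmid j$, and $(1-q^{j/\ell})^\ell$ otherwise. Hence
\[
a_\ell x_j=\ell x_{j\ell}+\begin{cases}x_j&\text{if }\ell\nmid j,\\ x_{j/\ell}&\text{if }\ell\mid j,\ \ell\nmid N,\\ 0&\text{if }\ell\mid j,\ \ell\mid N.\end{cases}
\]
By \eqref{e:eis} and induction, $x_{jp^i}=\varepsilon(j)x_{p^i}$ for $p\nmid j$. So we may take $b_i=x_{p^i}/(\nu N_0)$.

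If $p\nmid N$, then $b_{i-1}=a_pb_i-pb_{i+1}$ for $i\ge0$, where $b_{-1}:=b_0$. If $a_p\in\lambda$, all the $b_i$ vanish. Otherwise $X^2-a_pX+p$ has roots $\alpha\in\OO_\lambda^\times$ and $\alpha'\in\lambda\OO_\lambda$, and $b_{i-1}-\alpha b_i=\alpha'(b_i-\alpha b_{i+1})$. As $\alpha'$ is nilpotent in $R$, we get $b_{i-1}=\alpha b_i$ for all $i\ge0$. Thus $\alpha b_0=b_0$ and $b_i=b_0$.
\end{proof}

\subsection{Roots of eta quotients}

\begin{theorem}[\cite{CDT}]\label{t:CDT}
A holomorphic modular form of integral weight on a subgroup of finite index of $\mathrm{SL}_2(\ZZ)$, with expansion in $\ZZ[[q]]$, is modular for a congruence subgroup.
\end{theorem}

We also use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N'&1\end{smallmatrix}\right)$ generate a subgroup of $\Gamma_1(N')$ that is dense in the congruence topology.
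\item Let $\Xi\ne0$ be a form of weight $j$ with Dirichlet character $\chi$ and rational $q$-expansion. Then $\chi$ is the character of a field $\QQ(\sqrt D)$ with $(-1)^jD>0$, and $\tau^{-j}\Xi(-1/\tau)$ has coefficients in $\QQ\cdot\sqrt D$. This follows from the Galois action on $q$-expansions; see \cite{BN}.
\item Let $\ell$ be a prime. A diamond operator $\langle d\rangle$, with $d\equiv1$ modulo the $\ell$-part of the level, preserves congruences modulo $\ell$ between $q$-expansions of forms of any weights. This is the $q$-expansion principle on the Igusa tower \cite{Ka75}.
\end{enumerate}
The last two extend to meromorphic forms on clearing poles with forms of level one.

For an eta quotient $H=\prod\eta(d\tau)^{r_d}$, put $o_\ell(H)=\sum r_d\ord_\ell d$. Thus $o_\ell(h)=-\nu\varphi(N_0/\ell)$ for $\ell\mid N_0$.

\begin{lemma}\label{l:eta}
Let $\gamma\in\QQ(X_0(N'))^\times$ be $n'$-admissible. Let $H$ be a possibly empty product of integral powers of forms $V_dh$ with $dN_0\mid N'$, of weight $n'j$ with $j\in\ZZ$. Suppose that $H/\gamma=\Xi^{n'}$ with $\Xi\in\LL$.
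\begin{enumerate}
\item Every $o_\ell(H)$ is divisible by $n'$. For some $a$, the series $\Xi$ is a meromorphic form on $\Gamma_0(p^aN')$, whose character $\chi$ is that of $\QQ(\sqrt D)$ with $D=(-1)^j\prod_\ell\ell^{\,o_\ell(H)/n'}$. If $H=1$, one may take $a=0$.
\item If $p=2$ and $\ell'$ is a prime factor of $N_0$, then $\chi$ is unramified at every prime other than $\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orders of $H/\gamma$ on the upper half plane are divisible by $n'$. So $\Xi$ is meromorphic there, and it transforms under $\Gamma_0(N')$ with weight $j$ and a character of $p$-power order, say $p^a$. Multiply $\Xi$ by a rational form of level one so that it becomes holomorphic everywhere. The $n'$-th power of the product is a congruence form, so it has bounded denominators. Since $\ZZ[[q]]$ is integrally closed, so does the product itself. By Theorem \ref{t:CDT} the character has congruence kernel.

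The character kills $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so by (F1) it is a Dirichlet character on $\Gamma_0(p^aN')$. If $H=1$, it kills all parabolic elements and is already a Dirichlet character on $\Gamma_0(N')$. Finally, $\eta(-d/\tau)=\sqrt{-i\tau/d}\,\eta(\tau/d)$. By admissibility, the leading coefficient of $\tau^{-j}\Xi(-1/\tau)$ therefore has absolute value in $\QQ^\times\prod\ell^{-o_\ell(H)/2n'}$. Now (F2) gives the rest.

(b) Choose $\gamma_1$ with $\gamma\gamma_1^{n'}\equiv1\pmod{\ell'}$. As $H\equiv1\pmod{\ell'}$, the form $\Xi/\gamma_1$ is congruent to a non-zero constant. By (F3), $\chi(d)\equiv1\pmod{\ell'}$ whenever $d\equiv1$ modulo the $\ell'$-part of the level. Since $\ell'$ is odd, $\chi(d)=1$.
\end{proof}

\begin{corollary}\label{c:eta}
Let $N_0>1$. Suppose that an $n$-admissible function $\gamma$ agrees modulo $\LL^{\times n}$ with a finite product $H=\prod V^ih^{r_i}$, where $r=\sum r_i$ is prime to $p$. Then $2n\mid\varphi(N_0/\ell)$ for every prime $\ell\mid N_0$.
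\end{corollary}

\begin{proof}
Take a prime $\ell_0\nmid2pN$. Apply Lemma \ref{l:eta} to $\gamma/V_{\ell_0}\gamma$ and to $H/V_{\ell_0}H$, which has weight zero and $o_{\ell_0}=-2wr$. Part (a) gives $n\mid2w$, and for $p=2$ part (b) gives $2n\mid2w$. So $n\mid w$ in all cases.

We can now apply the lemma to $\gamma$ and $H$. As $o_\ell(H)=-r\nu\varphi(N_0/\ell)$, we obtain $n\mid\varphi(N_0/\ell)$. For odd $p$ this suffices, since a value of $\varphi$ greater than $1$ is even. For $p=2$ it shows that $N_0$ has a prime factor $\ell'\ne\ell$, and then $o_\ell(H)/n$ is even by (b).
\end{proof}

\section{$N$ is square-free}\label{s:sqfree}

\begin{theorem}\label{t:sqfree}
If $N$ is square-free, then $S(A,\pi)\ge0$.
\end{theorem}

We may assume that $\pi$ is optimal and that $G\ne0$. The module $G$ is cyclic, and it is the whole $\lambda$-power torsion of $\cA^0(\ZZ)$. By Theorem \ref{t:descent} and Lemma \ref{l:count}, the next two propositions prove Theorem \ref{t:sqfree}.

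\begin{proposition}
We have $p\nmid N$, the module $G$ injects into $\cA(\FF_p)$, and $2n\mid\varphi(N/\ell)$ for every prime $\ell\mid N$. In particular $N$ is not prime.
\end{proposition}

\begin{proof}
We claim that $g$ is non-trivial in $\LL^\times\otimes\kk$. Otherwise $g_\rho\in\LL^{\times p}$ for every $\rho\colon R\to\kk\to\FF_p$. Lemma \ref{l:eta}(a), with $H=1$, then shows that each $g_\rho$ is a $p$-th power on $X_0(N)$. Hence $\pi_*H_1(X_0(N),\ZZ)$ lies in the kernel of the $\OO$-linear surjection $T_\lambda A\to\kk(1)$ defined by $\kappa$. This contradicts optimality.

If $p\mid N$, then $g$ is trivial in $(1+q\ZZ_p[[q]])\otimes R=(1+q\ZZ[[q]])\otimes R$ by Lemma \ref{l:kummer}(c). So $p\nmid N$. Proposition \ref{p:qexp} and the claim give $g=h\otimes b_0$ with $b_0\in R^\times$.

The coefficient of $q$ in $h$ is prime to $p$, so $g$ is non-trivial in $\FF_p[[q]]^\times\otimes\kk$. By Lemma \ref{l:kummer}(b), $G[\lambda]$ does not reduce to zero, and so $G$ injects into $\cA(\FF_p)$. Finally, choose $\rho\colon R\to\ZZ/n$ with $\rho(b_0)=1$, and apply Corollary \ref{c:eta} to $g_\rho$ and $H=h$.
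\end{proof}

\begin{proposition}
If $4\mid n$, then some prime factor of $N$ is $1$ modulo $n$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{e:eis}, every $\ell\mid N$ has $a_\ell=-1$ and $\ell\equiv3\pmod4$. Let $P$ generate $G$. The class $\kappa(P)\in\{\pm1\}\otimes R$ is trivial over $\QQ_\ell$ by Lemma \ref{l:kummer}(c), and $\{\pm1\}\otimes R$ injects into $\QQ_\ell^\times\otimes R$. So $\theta P\in\phi^\vee A'^\vee(\QQ)$. Consequently there is $P'\in A'(\QQ)[\lambda^\infty]$ with $2P'\ne0$.

Every $\Phi'_\ell(\FF_\ell)$ is killed by $2$, so $2P'\in\cA'^0(\ZZ)$. Since $G$ injects into every fibre of $\cA^0$, the isogeny of semi-abelian schemes $\phi\colon\cA^0\to\cA'^0$ is finite \'etale with group $G$. Its fibre over $2P'$ splits by Minkowski's theorem. This gives a $\lambda$-power torsion point of $\cA^0(\ZZ)$ outside $G$, which is impossible.
\end{proof}

\section{$p^2$ divides $N$}\label{s:add}

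\begin{theorem}\label{t:add}
If $p^2\mid N$, then $S(A,\pi)\ge0$.
\end{theorem}

By Lemma \ref{l:growth} we may assume that $A(\QQ)[\lambda]\ne0$. Then $f$ modulo $\lambda$ has coefficients in $\FF_p$.

\subsection{The Manin ideal}

Let $Y$ be the ordinary locus, with its cusps, in the $p$-adic completion of $X_0(N_0)$. Let $\bar Y$ be its special fibre. For every $a$, the canonical subgroup identifies $Y$ with the ordinary part of the component through $\infty$ of $X_0(p^aN_0)$. Thus $\pi$ maps $Y$ to $\cA^0$. The operator $V$ is induced by a lift of Frobenius $V\colon Y\to Y$.

Let $W=W(\bar\FF_p)$, with Frobenius $\sigma$, and put $W_\lambda=W\otimes_{\ZZ_p}\OO_\lambda$. Using $\partial$ as a basis, we regard the logarithm as a map $\log\colon\cA^0(W)\to W_\lambda[1/p]$. As the special fibre of $\cA^0$ is unipotent, $\log$ has bounded image and finite kernel, and $\Psi=\log\circ\,\pi$ is a bounded analytic function on $Y$. Its expansion
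\[
\Psi=\sum_{p\nmid j}a_jq^j/j
\]
is integral, so $\Psi$ takes values in $W_\lambda$. Its reduction $\bar\Psi$ modulo $\lambda$ is a non-constant element of $\FF_p(\bar Y)$.

Put $\bL_0=\exp(p^2W_\lambda)$. By the Greenberg functor \cite{Gr}, $\cA^0(W)/\bL_0$ is the group of $\bar\FF_p$-points of a perfect unipotent algebraic group over $\FF_p$, on which $\log$ modulo $p^2$ is algebraic. Define $\bL\supset\bL_0$ by letting $\bL/\bL_0$ be the identity component of $\log^{-1}(W_\lambda)/\bL_0$. Put
\[
\Lambda_p=\bL^{\sigma=1},\qquad\cK=\Ker(\log|_{\bL}).
\]
By Lang's theorem, $1-\sigma$ is surjective on $\bL$.

\begin{lemma}\label{l:Lambda}
We have $\pi(Y(W))\subset\bL$, $\log\bL=W_\lambda$, $p^2\bL=\bL_0$ and $p\cK=0$. The colength of $\Lambda_p$ in $\cA^0(\ZZ_p)$ is $m$.
\end{lemma}

\begin{proof}
The Greenberg transforms of $Y$ are connected and $\pi(\infty)=0$, which gives the inclusion. The values of $\bar\Psi$ generate $\bar\FF_p$ additively, so they span $W_\lambda/\lambda$ over $\kk$. Since $\log\bL$ is an $\OO$-module containing $p^2W_\lambda$, it equals $W_\lambda$.

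The map $pW/p^2W\to\bL/\bL_0$, $p[x]\mapsto\pi(q=p[x])$, is an algebraic section of $\log$. It is additive, because its failure to be so is a morphism from a connected variety to the finite group $\cK$ that vanishes at the origin. Extend it $\OO$-linearly to a section $\varsigma$ over $pW_\lambda/p^2W_\lambda$. For the same reason, $pz=\varsigma(p\log z)$ in $\bL/\bL_0$ for all $z\in\bL$. Hence $p\cK\subset\cK\cap\bL_0=0$ and $p^2\bL\subset\bL_0$. Taking logarithms shows that the last inclusion is an equality.

A connected unipotent group of dimension $d$ has $p^d$ points over $\FF_p$. Hence both $\Lambda_p/\exp(p^2\OO_\lambda\partial)$ and $\cA^0(\ZZ_p)/\exp(p^2\Lie\cA_{\ZZ_p})$ have length $2v(p)$. This gives the colength.
\end{proof}

We use this $\Lambda_p$ in \S\ref{s:sha}, and we may assume that $G\ne0$. As $G\subset\cK$, the integer $\delta=\dim_\kk\cK/\lambda\cK$ is $1$ or $2$. The congruences \eqref{e:eis} hold modulo $\lambda$, so
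\begin{equation}\label{e:Psi}
\bar\Psi=\sum_{p\nmid j}j^{-1}\Bigl(\sum_{d\mid j}d\,\varepsilon(d)\Bigr)q^j,
\end{equation}
with $\varepsilon=1$ if $N_0=1$. Each $x\in\bar Y(\bar\FF_p)$ has a unique lift $\tilde x\in Y(W)$ with $V\tilde x=\sigma\tilde x$.

\begin{lemma}\label{l:xi}
There is an isomorphism $\xi\colon\bL/\lambda\bL\to\bar\FF_p\otimes\kk$ of perfect groups over $\FF_p$ with $(1-\sigma)^\delta\xi=\log$. The function $\xi_Y(x)=\xi(\pi(\tilde x))$ lies in $\FF_p(\bar Y)\otimes\kk$ and satisfies $(1-V)^\delta\xi_Y=\bar\Psi$.
\end{lemma}

\begin{proof}
The group $\bL/\lambda\bL$ is an extension of $\bar\FF_p\otimes\kk$ by $\cK/\lambda\cK$. The Galois composition factors of $A[\lambda]$ are the trivial character and the cyclotomic character, which is ramified at $p$ unless it is trivial. So $\sigma$ is unipotent on $\cK$, and $(1-\sigma)^\delta$ kills $\cK/\lambda\cK$.

It follows that $(1-\sigma)^\delta=J\circ\log$ for a surjection $J\colon\bar\FF_p\otimes\kk\to\bL/\lambda\bL$. The kernel of $\log\circ J=(1-\sigma)^\delta$ has the same order as $\cK/\lambda\cK$. Hence $J$ is bijective, and we take $\xi=J^{-1}$. The coordinates of $\xi_Y$ lie in the perfection of $\FF_p(\bar Y)$. They satisfy separable equations over that field, so they belong to it.
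\end{proof}

\subsection{Modular functions modulo $p$}

Consider the $\FF_p[V]$-module
\[
\cM=\{\beta\in\FF_p[[V]]:\beta(V)\bar\Psi\in\FF_p(\bar Y)\}.
\]
For $i\ge1$, the kernel of $(1-V)^i$ on $\FF_p((q))$ is $\FF_p$. So Lemma \ref{l:xi} shows that $(1-V)^{-\delta}\in\cM$.

\begin{lemma}\label{l:M}
We have $N_0>1$, and $\cM=(1-V)^{-\delta^*}\FF_p[V]$ for some $\delta^*\ge\delta$. If $p$ is odd, then $\delta^*=1$ and $p\mid w$. If $p=2$, then $\delta^*\le2$, and $\delta^*=1$ when $N_0$ is prime.
\end{lemma}

\begin{proof}
Let $\beta=\sum\beta_iV^i\in\cM$ and put $B_i=\sum_{j\ge0}\beta_{i+j}V^j\bar\Psi$. Then $B_{i+1}^p=B_i-\beta_i\bar\Psi$. As $\FF_p((q))$ is separable over $\FF_p(\bar Y)$, all the $B_i$ lie in $\FF_p(\bar Y)$. Their polar divisors are bounded, so only finitely many of them are distinct. Thus $(\beta_i)$ is eventually periodic and $\beta$ is rational.

Let $Q$ be the least common multiple of $1-V$ and the denominator of $\beta$. Then $1/Q\in\cM$, so $\bar\Psi=Q(V)B$ for a function $B$. It follows that
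\begin{equation}\label{e:poles}
\text{every pole of $\bar\Psi$, on any cover of $X_0(N_0)_{\FF_p}$, has order divisible by $p^{\deg Q}$.}
\end{equation}

If $N_0=1$ and $p\le3$, then $\bar\Psi\equiv\Delta$ is the inverse of the $j$-invariant. It has a simple pole, which contradicts \eqref{e:poles}. If $N_0=1$ and $p\ge5$, put $h=\Delta$ and $w=12$ for the moment.

We work on a fine modular curve of level prime to $p$, where the Hasse invariant has simple zeros. The operator $\Theta=q\,d/dq$ raises weights by $p+1$. It raises the filtration by exactly $p+1$ when the filtration is prime to $p$ \cite{Ka77}. As $h$ vanishes only at cusps, $E=\Theta h/h$ is a holomorphic form of weight $p+1$, and its filtration is $p+1$ if $p\nmid w$.

Let $p$ be odd. By \eqref{e:Psi}, $\bar\Psi$ is a non-zero multiple of $\Theta^{p-2}E$, which has weight $p^2-1$. So the poles of $\bar\Psi$ have order at most $p+1$, and this order is attained if $p\nmid w$. By \eqref{e:poles}, $\deg Q=1$ and $p\mid w$. In particular $N_0>1$.

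Let $p=2$. Then $\bar\Psi=(1-V)E$, and $E$ has weight $3$. So the poles of $\bar\Psi$ have order at most $6$, and $\deg Q\le2$. As $Q(0)\ne0$, the polynomial $Q$ divides $(1-V)^2$.

Suppose finally that $p=2$ and $N_0=\ell$ is prime. Then $\bar\Psi=(1+V_\ell)\sum_{j>0\text{ odd}}q^{j^2}$. Write
\[
\sum_{j\in\ZZ}q^{j^2}\Big/\sum_{j\in\ZZ}q^{\ell j^2}=1+2B ,
\]
so that $B\equiv(1-V)^{-2}\bar\Psi\pmod2$. If $d\equiv1\pmod4$ is a non-residue modulo $\ell$, then $\langle d\rangle$ changes the sign of the left side, and so $\langle d\rangle B=-1-B$. By (F3), $B$ modulo $2$ is not a function on $X_0(\ell)$. Hence $\delta^*=1$.
\end{proof}

Since $N_0>1$, the module $G\simeq R$ is cyclic. Since $p\cK=0$, we have $n=p$.

\subsection{The module $\kappa(\Lambda_p)$}

For a closed point $x$ of $\bar Y$, let $y_x\in\Lambda_p$ be the trace of $\pi(\tilde x)$ to $\QQ_p$. Fix any finite set $\Sigma$ of closed points, and let $\cN$ be the $\OO$-span of the $\kappa(y_x)$ with $x\notin\Sigma$.

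\begin{proposition}\label{p:traces}
We have $\lg(\kappa(\Lambda_p)/\cN)\le(\delta^*-1)e$.
\end{proposition}

\begin{proof}
Put $\Lambda^\flat=\{z\in\bL:(1-\sigma)z\in G\}$. Then $\Lambda^\flat/\Lambda_p\simeq G$, so $\Lambda^\flat$ is finitely generated of rank one over $\OO_\lambda$, and its torsion lies in $\cK$. By Lemma \ref{l:kummer}(a), $\kappa$ factors through $X=\Lambda_p/\varpi^e\Lambda^\flat$. We have
\[
\lg X=\lg\Lambda^\flat[\varpi^e]\le\lg\cK[\varpi^e]=(\delta-1)e+a ,
\]
where $a=e$ if $\delta=1$, and $\cK[\varpi^e]\simeq R\oplus\OO/\lambda^a$ if $\delta=2$. As $a\le e$, this settles the case $\delta<\delta^*$.

Let $\delta=\delta^*$. Then $\xi_Y\notin(1-V)(\FF_p(\bar Y)\otimes\kk)$, so some coordinate of $\xi_Y$ defines a non-trivial Artin--Schreier extension. By Chebotarev's theorem there is $x\notin\Sigma$ with $\xi(y_x)=\mathrm{Tr}\,\xi_Y(x)\ne0$. Thus $y_x\notin\lambda\bL$. The module $\bL/\lambda^a\bL$ is an extension of $W_\lambda/\lambda^a$ by $\cK/\lambda^a\cK$, so it is free over $\OO/\lambda^a$. Hence $y_x$ generates a submodule of length $a$ in it, and therefore a submodule of length at least $a$ in $X$.
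\end{proof}

\subsection{Proof of Theorem \ref{t:add}}

By Theorem \ref{t:descent}, it suffices to prove that $\lg\cQ\ge2e$. Let $\rho\colon R\to\FF_p$ be additive. Put $\gamma=g_\rho$ and $\beta=\sum\rho(b_i)V^i$, with $b_i$ as in Proposition \ref{p:qexp}. We may take $\gamma$ to be a unit at the generic point of $\bar Y$.

The reduction of $p^{-1}\log(\gamma^p/V\gamma)$ lies in $\FF_p(\bar Y)$ and depends only on $\gamma$ modulo $\LL^{\times p}$. By \eqref{e:Psi}, $(1-V/p)\log h_0\equiv-\nu N_0\bar\Psi$. So this reduction is $-\nu N_0\,\beta(V)\bar\Psi$, and $\beta\in\cM$. If $p=2$, write $\gamma^2/V\gamma=1+2B$. Then $\frac12\log(1+2B)\equiv(1-V)B$, and hence $\beta\in(1-V)\cM$. In all cases Lemma \ref{l:M} shows that $(1-V)\beta=\sum r_iV^i$ is a polynomial. Thus $\gamma$ agrees with $\prod V^ih^{r_i}$ modulo $\LL^{\times p}$.

If $\sum r_i\ne0$ in $\FF_p$ for some $\rho$, then Corollary \ref{c:eta} and Lemma \ref{l:count} finish the proof. So assume that $\beta$ is a polynomial for every $\rho$. Lift its coefficients to integers $\beta_i$, and let $b=\sum\beta_i$.

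The function $H=\prod V^ih_0^{\beta_i}$ has weight zero, with $o_p(H)=-2wb$ and $o_\ell(H)=0$ for $\ell\ne p$. Apply Lemma \ref{l:eta} to $\gamma$ and $H$. If $p$ is odd, then $2p\mid w$, so $\chi$ is trivial. If $p=2$, part (b) shows that $wb$ is even and that $\chi$ is trivial. Hence $H/\gamma$ is a $p$-th power in some field $\QQ(X_0(p^aN_0))$.

For a modular function $z$ of level $p^aN_0$, write $\mathrm N_x(z)$ for the norm of $z(\tilde x)$ to $\QQ_p$. Since $V\tilde x=\sigma\tilde x$, we have $\mathrm N_x(Vz)=\mathrm N_x(z)$. Let $\Sigma$ contain the reductions of the zeros and poles of the finitely many functions that occur. For $x\notin\Sigma$ we obtain
\[
(1\otimes\rho)(\kappa(y_x))=\mathrm N_x(H)=\mathrm N_x(h_0^b)\quad\text{in }\QQ_p^\times/\QQ_p^{\times p}.
\]
Let $\mathcal E$ be the Eisenstein series of weight 2 on $\Gamma_0(p)$ with constant term $1$, and put $z=h^b/\mathcal E^{wb/2}$. Then
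\[
h_0^b=(z/Vz)\,(\mathcal E/V\mathcal E)^{wb/2}.
\]
The norm of the second factor is a $p$-th power. For odd $p$ this holds because $p\mid w/2$, and for $p=2$ because $\mathcal E\equiv1\pmod8$. The first factor has norm $1$ if $z$ has trivial character. Otherwise $p=2$, $N_0$ is prime and $b$ is odd. Then $w$ is even, so $N_0\equiv1\pmod4$, and the norm is $\pm1$ because $z^2$ has trivial character.

Thus $\cN$ is trivial, except possibly when $p=2$ and $N_0$ is a prime congruent to $1$ modulo $4$. In that case $\cN\subset\{\pm1\}\otimes R$, and $-1$ is a square in $\ZZ_{N_0}$. In every case, then, $\cN$ lies in the diagonal image of $\{\pm1\}\otimes R$ in $\cU$. By Lemma \ref{l:kummer}(c) and Proposition \ref{p:traces},
\[
\lg\cQ\ \ge\ \lg\cU-\lg(\{\pm1\}\otimes R)-(\delta^*-1)e .
\]

If $p$ is odd, the last two terms vanish. As $p\mid w$, some prime factor of $N_0$ is $1$ modulo $p$. This prime and $p$ each contribute $e$ to $\lg\cU$, so $\lg\cQ\ge2e$.

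If $p=2$ and $N_0$ has $\omega$ prime factors, then $\lg\cU=(\omega+2)e$, and so $\lg\cQ\ge(\omega+2-\delta^*)e$. By Lemma \ref{l:M} we have $\delta^*\le\omega$, and again $\lg\cQ\ge2e$. \qed

\medskip
Together with the first paragraph of \S\ref{s:sha}, Theorems \ref{t:sqfree} and \ref{t:add} show that $S(A,\pi)\ge0$ for every $\lambda$. This proves the Main Theorem.

\end{document}
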